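# Wild covers of Kottwitz–Harris–Taylor varieties: good reduction and torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck's specialization theorem gives good reduction for étale Galois covers of degree prime to $p$. We extend it, for odd $p$, to covers of degree divisible by $p$. On an $n$-dimensional variety over $W(\overline{\mathbb F}_p)$ with smooth reduction of Picard number one, every abelian inertia group of rank less than $\min(n,p)$ is normal. The bound $n$ is optimal. The result applies to arbitrary covers, congruence or not, of Kottwitz–Harris–Taylor varieties, where it gives the absence of torsion for cuspidal coefficients.

## Introduction

In [HT], Harris and Taylor compute the cohomology of certain compact unitary Shimura varieties of dimension $n=d-1$ on their special fibre at a place $v\mid p$. Boyer [Bo] carries out this analysis with integral coefficients and obtains torsion classes and automorphic congruences. Both works depend on knowing how the covers defined by level structures reduce at $v$.

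A component $X$ of such a variety is a ball quotient, and its finite étale covers are not known to come from level structures. For an arbitrary cover with group $Q$, Grothendieck's theorem [SGA1, X] gives good reduction when $p\nmid |Q|$. For curves this fails as soon as $p$ divides $|Q|$ once. The known extensions to cyclic Sylow subgroups [Ra], [Ob], [Ph] concern branched covers of curves defined over a field with little ramification at $p$.

The purpose of this paper is to show that in higher dimension a geometric hypothesis on the base can replace any hypothesis on the field of definition of the cover. A simplified form of Corollary 5.1.1 reads as follows.

*Let $X$ be a smooth projective variety of dimension $n$ over $W(\overline{\mathbb F}_p)$, $p$ odd, whose special fibre has Picard number one. Let $Q$ be a finite non-abelian simple group whose Sylow $p$-subgroups are abelian of rank less than $\min(n,p)$. Then every connected étale $Q$-cover of the geometric generic fibre has good reduction.*

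The main result, Theorem 4.3.2, concerns only the inertia group $P\subset Q$ at the generic point of the special fibre.

**Theorem.** — *With $X$ as above and $Q$ arbitrary, suppose that $P$ is abelian of rank less than $\min(n,p)$. Then $P$ is normal in $Q$, and the quotient of the cover by $P$ has good reduction.*

The varieties of [HT] satisfy the hypothesis for $d\ge5$. Their Drinfeld level structures have abelian, non-normal inertia of rank $n$, so the bound $n$ cannot be improved (§5.2). In §5.3 we deduce that the covers above have torsion-free cohomology, concentrated in the middle degree, for cuspidal coefficients.

The proof has three steps.

- The most ramified characters of $P$ define multivalued differential forms on the special fibre, and these forms are separable (§3).
- The forms have no poles. If none vanishes along a divisor, then $P$ contains a non-trivial normal subgroup of $Q$ (§§4.1–4.2).
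- If one does vanish along a divisor, a wedge product gives an ample subsheaf of some $\Omega^s$ with $s<\min(n,p)$. The Deligne–Illusie–Raynaud theorem forbids this (§4.3).

Several of the ideas come from elsewhere. The forms play the role of Kato's differential Swan conductors [Ka], and their description by an Artin–Schreier cover of the tangent space is that of Abbes and Saito [AS], [Sa]. The use of generic discs and of decompositions by radius of convergence goes back to Dwork and Robba [DR]; see also [KX]. The last step imitates the treatment of spectral forms of complex Higgs bundles, as in [Ar], [Kl]. We prove directly everything we need about ramification.

The result is partial in two respects. It does not treat non-abelian inertia (§5.4) or primes where $X$ has bad reduction. It settles neither the congruence subgroup problem for these lattices nor the conjectures of [Bo, §5].

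## 1. Reminders on covers and their reduction

Throughout, $p$ is an odd prime, $k=\overline{\mathbb F}_p$ and $W=W(k)$. We fix a complete algebraically closed extension $C$ of $W[1/p]$, with residue field $k$ and $|C^\times|=\mathbb R_{>0}$, and an element $\pi\in C$ with $\pi^{p-1}=-p$. The residue field of a valued field $K$ is written $\widetilde K$. The rank of a finite abelian $p$-group is its minimal number of generators.

### 1.1. The generic point

Let $\mathfrak X$ be a smooth projective $W$-scheme with geometrically connected fibres of dimension $n$. Put $X=\mathfrak X_C$ and $\bar X=\mathfrak X_k$. Let $\phi:Y\to X$ be a connected finite étale Galois cover with group $Q$.

**1.1.1. Definition.** — The cover has *good reduction* if $\pi_1(X)\to Q$ factors through the specialization map $\pi_1(X)\to\pi_1(\bar X)$.

*Remark:* since $X$ is proper, replacing $C$ by an algebraic closure of $W[1/p]$ gives the same covers.

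A *chart* is a non-empty affine open $\operatorname{Spf}R$ of the $p$-adic completion of $\mathfrak X_{\mathcal O_C}$, with étale coordinates $x_1,\dots,x_n$. Its special fibre $\operatorname{Spec}\bar R$ is integral. Hence the spectral norm of $R[1/p]$ is multiplicative, with unit ball $R$. Let $L$ be the completed fraction field of $R[1/p]$. It does not depend on the chart, it contains $R[1/p]$ as a closed subring, and $\widetilde L=k(\bar X)$.

**1.1.2. Notation.** — Let $S$ be the finite étale $R[1/p]$-algebra defined by $Y$. We fix a field factor $M$ of $S\otimes L$, with projection $\iota:S\to M$. We write $D=\operatorname{Gal}(M/L)\subset Q$, we let $P\subset D$ be the inertia group, and we put $L'=M^P$. Finally $\mathbf K$ is a completed algebraic closure of $M$.

The value group of $L$ is divisible, so $P$ is a $p$-group. The extension $L'/L$ is unramified, and $\widetilde{L'}/k(\bar X)$ is Galois with group $D/P$.

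The operators $\partial^{[\nu]}=\partial^\nu/\nu!$ attached to the coordinates act on $S$ and on $M$. The Taylor expansion
$$\tau_t(a)=\sum_{\nu\in\mathbb N^n}\partial^{[\nu]}(a)\,t^\nu$$
is a ring homomorphism, and $\tau_s\tau_t=\tau_{s+t}$. It sends $R$ into $R[[t]]$. By localization, completion and Hensel's lemma,
$$\tau_t(\mathcal O_{L'})\subset\mathcal O_{L'}[[t]].\tag{1.1.3}$$

### 1.2. Inertia and good reduction

**1.2.1. Lemma.** — *Let $K$ be a complete algebraically closed extension of $C$ and $R$ a smooth $p$-adically complete $\mathcal O_K$-algebra. Let $S$ be an étale $G$-Galois $R[1/p]$-algebra which splits over every open residue polydisc. Then the ring $S^\circ$ of power-bounded elements is an étale $G$-Galois $R$-algebra.*

*Proof.* The fibres of the reduction map of the affinoid $\operatorname{Sp}S$ are connected [Bos]. They are therefore the connected components of the preimages of the residue polydiscs, and $G$ permutes them freely. So $G$ acts freely on the maximal ideals of $S^\circ$. By [CHR, Theorem 1.3], $S^\circ$ is Galois over its ring of invariants, which is $R$. ∎

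**1.2.2. Proposition.** — *The following are equivalent:*

1. *$Y$ has good reduction;*
2. *$P=1$;*
3. *for every $a\in M$, the series $\tau_t(a)$ has bounded coefficients.*

*Proof.* The implication (1) ⇒ (2) is clear, and (2) ⇒ (3) follows from (1.1.3).

Assume (3). The spectral norm of $b\in S$ is $\max_{g\in Q}|\iota(gb)|$, so the elements $\partial^{[\nu]}b$ are bounded in $S$. For a point $y$ of $\operatorname{Sp}S$, the map $b\mapsto\sum(\partial^{[\nu]}b)(y)\,t^\nu$ then defines a section through $y$ over the whole residue polydisc. By Lemma 1.2.1, the rings $S^\circ$ form a finite étale cover of the formal scheme. Such a cover is determined by its special fibre, which lifts to $\mathfrak X$. Rigid GAGA identifies the generic fibre of this lift with $Y$. ∎

### 1.3. A vanishing theorem

Since $\bar X$ lifts to $W/p^2$, the following result applies to it.

**1.3.1. Theorem** (Deligne–Illusie–Raynaud, [DI, Corollaire 2.8]). — *If $\mathcal N$ is an ample invertible sheaf on $\bar X$, then $H^j(\bar X,\Omega^s_{\bar X}\otimes\mathcal N^{-1})=0$ for $s+j<\min(n,p)$.*

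## 2. Reminders on the Harris–Taylor varieties

This section is used only in §5.

### 2.1. Integral models

We take the data of [HT], as recalled in [Bo, §§1.3 and 2.1]. They consist of a CM field $F=F^+E$, a division algebra $B$ of degree $d$ over $F$ which is split or a division algebra at each place, and a unitary similitude group of signature $(1,d-1),(0,d),\dots,(0,d)$.

Let $p$ split in $E$. Let $v\mid p$ be a place of $F$, unramified over $p$, at which $B$ splits, and let $\kappa$ be its residue field. At a sufficiently small level which is maximal at $v$, the Shimura variety has a smooth projective model over $\mathcal O_v$ of relative dimension $n=d-1$ [HT, §III.4]. A connected component $\mathfrak X$ of its base change to $W$ will be called a *Harris–Taylor variety*.

It carries a one-dimensional $p$-divisible $\mathcal O_v$-module $\mathcal G$ of height $d$, which is a universal deformation at every closed point. Drinfeld level structures on $\mathcal G[v]$ define a finite flat map $\mathfrak X(v)\to\mathfrak X$, whose generic fibre is a $GL_d(\kappa)$-torsor.

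**2.1.1. Proposition** (Clozel [Cl]). — *If $d\ge5$, then $b_2(X)=1$. Hence $\bar X$ has Picard number one.*

*Remark:* in the notation of [Bo, §3.2], a representation of type $\mathrm{Speh}_s$ has $s\mid d$ and contributes to $H^2$ only if $s\ge d-2$. For $d\ge5$ this leaves only the characters.

### 2.2. Nearby cycles

Let $\Lambda$ be a finite field of characteristic $l\ne p$. At a closed point $z$ of the special fibre of $\mathfrak X(v)$, the connected part of $\mathcal G$ determines a subspace $V_z\subset\kappa^d$ of dimension $h\ge1$. Only finitely many points, the supersingular ones, have $h=d$.

The unipotent radical $U_z$ of the stabilizer of $V_z$ is a normal subgroup of the stabilizer of $z$. We shall use the following fact [HT, §IV.2].

**2.2.1. Proposition.** — *The group $U_z$ acts trivially on the stalks $(R^j\Psi\Lambda)_z$.*

Indeed, the completion at $z$ is formally smooth over the Lubin–Tate space of height $h$ and level one, and $U_z$ acts over this base. The two formal schemes have the same nearby cycles by [Be].

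## 3. Complements on abelian inertia

In §§3 and 4 we assume that $P$ is abelian and non-trivial. We put $m=|P|$ and $P^\vee=\operatorname{Hom}(P,C^\times)$.

### 3.1. The critical radius

By Kummer theory, $M=\bigoplus_{\chi\in P^\vee}L'y_\chi$, where $P$ acts on $y_\chi$ through $\chi$ and $|y_\chi|=1$. Put
$$e_\chi(t)=\tau_t(y_\chi)/y_\chi\in 1+(t)L'[[t]].$$
By (1.1.3), the series $e_\chi^m$ and $e_\chi e_{\chi'}/e_{\chi\chi'}$ lie in the group $1+(t)\mathcal O_{L'}[[t]]$. Changing $y_\chi$ multiplies $e_\chi$ by an element of the same group.

Let $r_\chi\in(0,1]$ be the supremum of the radii $\rho\le1$ of the polydiscs on which $e_\chi$ converges. On these polydiscs $e_\chi$ has norm one, because $e_\chi^m$ does. Its coefficient of $t^\nu$ therefore has absolute value at most $r_\chi^{-|\nu|}$.

A change of chart substitutes $Jt+O(t^2)$ for $t$, with coefficients in $\mathcal O_L$ and $J\in GL_n(\mathcal O_L)$. So $r_\chi$ is independent of the chart.

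**3.1.1. Notation.** — Put $r=\min_\chi r_\chi$. By Proposition 1.2.2, $r<1$. We fix $c\in C$ with $|c|=r$ and set
$$f_\chi(t)=e_\chi(ct)\in1+(t)\mathcal O_{L'}[[t]].$$

**3.1.2. Lemma.** — *Fix $\chi$ and write*
$$\beta(s,t)=\frac{e_\chi(s+t)}{e_\chi(s)e_\chi(t)}=\sum\beta_{\mu,\nu}s^\mu t^\nu .$$
*Then $\tau_s(e_\chi(t))=e_\chi(t)\beta(s,t)$, and $|\beta_{\mu,\nu}|\le r^{-\min(|\mu|,|\nu|)}$.*

*Proof.* The identity follows from $\tau_s\tau_t=\tau_{s+t}$. It gives $\beta(s,ct)=\tau_s(f_\chi(t))/f_\chi(t)$, which has integral coefficients by (1.1.3). Thus $|\beta_{\mu,\nu}|\le r^{-|\nu|}$. We conclude by the symmetry of $\beta$. ∎

### 3.2. The differential form of a character

We write $\mathbf K\langle t\rangle$ for the Tate algebra of the closed unit polydisc.

**3.2.1. Proposition-Definition.** — *There are $w_\chi\in\mathcal O_{\mathbf K}^n$ and a unit $u_\chi$ of $\mathcal O_{\mathbf K}\langle t\rangle$, with $u_\chi(0)=1$, such that*
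$$f_\chi(t)=\exp(\pi\,w_\chi\cdot t)\,u_\chi(t).$$
*The form $\omega_\chi=\sum_i\bar w_{\chi,i}\,dx_i\in\Omega^1_{k(\bar X)}\otimes\widetilde{\mathbf K}$ depends only on $\chi$ and $c$. The map $\chi\mapsto\omega_\chi$ is additive and not identically zero.*

*Proof.* We drop the index $\chi$.

*An Artin–Schreier class.* By Lemma 3.1.2, the coefficients of $b(s,t)=\beta(cs,ct)$ are bounded by $r^{\max(|\mu|,|\nu|)}$. So $b$ is a unit of $\mathcal O_{\mathbf K}\langle s,t\rangle$. From $f(s+t)=f(s)f(t)b(s,t)$ we get
$$f(pt)=f(t)^p\prod_{j=1}^{p-1}b(jt,t).$$
Hence $g=f^p$ is a unit of $\mathcal O_{\mathbf K}\langle t\rangle$, and
$$g(s+t)=g(s)g(t)b(s,t)^p.\tag{3.2.2}$$

Consider the $\mu_p$-torsor $z^p=g(t)$ on the closed polydisc. For $a\in\mathcal O_{\mathbf K}^n$ and $|t|<1$ we have $g(a+t)=g(a)\bigl(f(t)b(a,t)\bigr)^p$. The torsor therefore splits on every residue polydisc. By Lemma 1.2.1 it extends to an étale torsor on the formal model.

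Such a torsor is determined both by its generic fibre and by its reduction. The reduction is an Artin–Schreier cover $y^p-y=H(t)$, for a unique polynomial $H$ none of whose monomials is a $p$-th power.

*The polynomial $H$ is linear.* By (3.2.2), $H(s+t)-H(s)-H(t)$ has the form $G^p-G$. Suppose that the top homogeneous part $H_0$ of $H$ has degree at least $2$. Then $H_0(s+t)-H_0(s)-H_0(t)$ is a $p$-th power, possibly zero. Differentiating in $s_i$ shows that $\partial_iH_0$ is constant, hence zero. So $H_0$ is a $p$-th power, a contradiction.

*The factorization.* The substitution $z=1+\pi y$ shows that the torsor $z^p=\exp(p\pi\,w\cdot t)$ reduces to $y^p-y=-\bar w\cdot t$. So there is a $w$, with $\bar w$ unique, such that $g(t)\exp(-p\pi\,w\cdot t)=u(t)^p$ for a unit $u$ of the Tate algebra. We normalize $u(0)=1$ and take formal $p$-th roots.

The torsor does not change when $f$ is multiplied by a unit of the Tate algebra. This gives additivity and independence of $y_\chi$. A change of chart acts on the reduction of the closed polydisc by the Jacobian matrix $\bar J$, because $|c|<1$. So $\omega_\chi$ is independent of the chart.

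*Non-vanishing.* Suppose that $\omega_\chi=0$. We may take $w=0$, so $f$ is a unit of $\mathbf K\langle t\rangle$. Choose a polynomial $u_0$ with $u_0(0)=1$, close enough to $f$ that
$$\|u_0-1\|<1,\qquad\|f^m/u_0^m-1\|<|m\pi|.$$
Since $f^m$ converges for $|t|<1/r$, both inequalities persist on a slightly larger polydisc. The binomial series shows that $f$ converges there, so $r_\chi>r$. Thus $\omega_\chi\neq0$ whenever $r_\chi=r$. ∎

From now on we take $w_\chi=0$ when $\omega_\chi=0$.

**3.2.3. Notation.** — Let $A\subset P$ be the intersection of the kernels of the $\chi$ with $\omega_\chi=0$. Then $A\ne1$, and $\omega_\chi=0$ if and only if $\chi$ is trivial on $A$.

### 3.3. Separability

The next lemma recovers $w_\chi$ from the Taylor coefficients of index $p^N$. Put $\gamma_j=\pi^j/j!$. Then $|\gamma_j|=|\pi|^{s_p(j)}$, where $s_p(j)$ is the sum of the digits of $j$ in base $p$. In particular $|\gamma_{p^N}|=|\pi|$.

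**3.3.1. Lemma.** — *Let $h(z)=\sum h_jz^j=\exp(\pi wz)\,u(z)$, with $|w|\le1$ and $u\in\mathbf K\langle z\rangle$ in one variable.*

1. *As $N\to\infty$, $\ \gamma_{p^N}^{-1}h_{p^N}-u(0)w^{p^N}\to0$.*
2. *If $\|u\|\le1$ and $N$ is large, then $|h_j|\le|\pi|^2$ for $p^N/2\le j<p^N$.*

*Proof.* We have $h_j=\sum_iu_i\gamma_{j-i}w^{j-i}$, with $u_i\to0$. For fixed $i\ge1$, $s_p(p^N-i)\to\infty$, which proves (1).

For (2), choose $i_0$ such that $|u_i|\le|\pi|^2$ for $i>i_0$. For $i\le i_0$ and $N$ large we have $p^{N-1}<j-i<p^N$, because $p\ge3$. Hence $s_p(j-i)\ge2$. ∎

**3.3.2. Proposition.** — *The form $\omega_\chi$ has coefficients in $\widetilde{L'}$, and $D/P$ permutes the forms $\omega_\chi$.*

*Proof.* Fix an index $i$, and let $h(z)$ be the restriction of $f_\chi$ to the $i$-th axis. Put $a_N=\gamma_{p^N}^{-1}h_{p^N}\in L'$. For large $N$, Lemma 3.3.1(1) gives
$$|a_N|\le1,\qquad\bar a_N=\bar w_{\chi,i}^{\,p^N}.\tag{3.3.3}$$

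Write $\beta_{\mu,j}$ for the coefficient of $s^\mu t_i^j$ in $\beta$. By Lemma 3.1.2,
$$\partial^{[\mu]}h_{p^N}=\sum_{j=0}^{p^N}h_{p^N-j}\,\beta_{\mu,j}\,c^j.$$
Suppose that $0<|\mu|\le p^{N-1}$. We estimate the terms.

- The term $j=0$ vanishes, because $\beta(s,0)=1$.
- For $0<j\le p^N/2$, we have $|\beta_{\mu,j}c^j|\le1$ and $|h_{p^N-j}|\le|\pi|^2$.
- For $j>p^N/2$, we have $|h_{p^N-j}|\le1$ and $|\beta_{\mu,j}c^j|\le r^{j-|\mu|}\le r^{p^N/6}$.

For large $N$ it follows that $|\partial^{[\mu]}h_{p^N}|<|\pi|$. Thus $\bar a_N$ is killed by all Hasse derivatives of order between $1$ and $p^{N-1}$. The $x_i$ form a separating transcendence basis of $\widetilde{L'}$ over the perfect field $k$, so $\bar a_N$ is a $p^N$-th power in $\widetilde{L'}$. By (3.3.3), $\bar w_{\chi,i}\in\widetilde{L'}$.

Finally, $D$ commutes with $\tau_t$ and permutes the lines $L'y_\chi$. The last assertion therefore also follows from (3.3.3). ∎

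## 4. Normality of the inertia group

Let $\psi:Z\to\bar X$ be the normalization of $\bar X$ in $\widetilde{L'}$. By Proposition 3.3.2, the $\omega_\chi$ are rational sections of $\psi^*\Omega^1_{\bar X}$.

### 4.1. Absence of poles

We identify $S\otimes_{R[1/p]}M$ with the space of functions $Q\to M$, by sending $b\otimes a$ to $g\mapsto\iota(gb)a$. The derivations then act on the values.

Let $\epsilon_\chi$ be the projector onto the functions $\varphi$ satisfying $\varphi(hg)=\chi(h)\varphi(g)$ for $h\in P$. It has rank $[Q:P]$ and does not depend on the chart.

The subspace $S\otimes L'$ consists of the functions with $\varphi(hg)=h(\varphi(g))$ for $h\in P$. It has a basis of vectors $\xi=y_\chi\varphi$, where $\varphi$ is $C$-valued and lies in the image of $\epsilon_\chi$. Writing $\chi(\xi)$ for this character, we have $\tau_t(\xi)=e_{\chi(\xi)}(t)\,\xi$.

**4.1.1. Proposition.** — *Fix a chart, and put $\Delta_N=\sum_\chi w_{\chi,1}^{p^N}\epsilon_\chi$. There are $T_N\in\operatorname{End}_{R[1/p]}(S)$ such that $T_N-\Delta_N\to0$ in $\operatorname{End}_{\mathbf K}(S\otimes\mathbf K)$.*

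*Proof.* The module $S$ is finite projective. Choose finitely many $b_j\in S$ and linear forms $b_j^*$ with $a=\sum_jb_j^*(a)b_j$ for all $a\in S$. Define
$$T_N(a)=\gamma_{p^N}^{-1}c^{p^N}\sum_jb_j^*(a)\,\partial_1^{[p^N]}b_j.$$

Write $b_j=\sum_\xi\alpha_{j,\xi}\,\xi$ with $\alpha_{j,\xi}\in L'$. Then
$$\tau_{ct}(b_j)=\sum_\xi\tau_{ct}(\alpha_{j,\xi})\,f_{\chi(\xi)}(t)\,\xi .$$
The series $\tau_{ct}(\alpha_{j,\xi})$ lie in the Tate algebra, by (1.1.3) and $|c|<1$. Restricting to the first axis and applying Lemma 3.3.1(1), we obtain
$$\gamma_{p^N}^{-1}c^{p^N}\partial_1^{[p^N]}b_j-\Delta_Nb_j\to0.$$
The claim follows. ∎

**4.1.2. Corollary.** — *Each $\omega_\chi$ is a global section of $\psi^*\Omega^1_{\bar X}$.*

*Proof.* Let $\Phi_N\in R[1/p][T]$ be the characteristic polynomial of $T_N$. The $\Delta_N$ are bounded, so
$$\Phi_N(T)-\prod_\chi\bigl(T-w_{\chi,1}^{p^N}\bigr)^{[Q:P]}\longrightarrow0.\tag{4.1.3}$$
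For large $N$ the coefficients of $\Phi_N$ therefore have norm at most one, and so lie in $R$. Reducing, we see that $\bar w_{\chi,1}$ is integral over $\bar R$. The same holds for every coordinate of every chart. ∎

### 4.2. A global projector

**4.2.1. Proposition.** — *Suppose that no non-zero $\omega_\chi$ vanishes along a divisor of $Z$. Then $A$ is normal in $Q$.*

*Proof.* Consider $\epsilon=\sum_{\omega_\chi=0}\epsilon_\chi$, which is the averaging operator
$$(\epsilon\varphi)(g)=\frac1{|A|}\sum_{a\in A}\varphi(ag).$$
We show that it comes from a global endomorphism of $\phi_*\mathcal O_Y$. Let $\Sigma\subset\bar X$ be the image of the zero loci of the non-zero $\omega_\chi$. It is closed of codimension at least two.

*Outside $\Sigma$.* Take a chart around a closed point $x\notin\Sigma$. Since $k$ is infinite, a linear change of coordinates ensures that $\bar w_{\chi,1}$ is non-zero at every point above $x$, for every $\omega_\chi\ne0$. After shrinking the chart, these functions are units on its preimage in $Z$.

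Let $\delta$ be the rank of $\epsilon$. Let $\Psi_N\in R[T]$ be the quotient in the Euclidean division of $\Phi_N$ by $T^\delta$. By (4.1.3),
$$\Psi_N-\Psi_N^0\to0,\qquad\text{where}\quad\Psi_N^0(T)=\prod_{\omega_\chi\ne0}\bigl(T-w_{\chi,1}^{p^N}\bigr)^{[Q:P]}.$$
For large $N$ the reduction of $\Psi_N(0)$ vanishes nowhere, so $\Psi_N(0)\in R^\times$. Since $\Psi^0_N(\Delta_N)=\Psi^0_N(0)\,\epsilon$, we get
$$\epsilon=\lim_{N\to\infty}\Psi_N(0)^{-1}\Psi_N(T_N).$$
The module $\operatorname{End}_{R[1/p]}(S)$ is a direct summand of a finite free module. It is therefore closed in $\operatorname{End}_{\mathbf K}(S\otimes\mathbf K)$, and so it contains $\epsilon$.

*Across $\Sigma$.* Now take any chart $\mathfrak U=\operatorname{Spf}R$, and embed $\operatorname{End}(S)$ as a direct summand of a free module. After multiplication by a constant, the coordinates of $\epsilon$ have norm at most one. By the previous step they lie in $\mathcal O(\mathfrak U\setminus\Sigma)$.

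This ring equals $R$. Indeed, modulo $p^j$, the scheme $\mathfrak U$ is a flat base change of a Cohen–Macaulay $W/p^j$-scheme, in which $\Sigma$ has codimension at least two. So $\epsilon\in\operatorname{End}(S)$ for every chart.

*Conclusion.* We have $\mathcal End(\phi_*\mathcal O_Y)=\bigoplus_{g\in Q}(\phi_*\mathcal O_Y)\,g$. As $Y$ is proper and connected, the global sections of this sheaf form $C[Q]$. They act on functions on $Q$ by right translations. Hence $\epsilon$ commutes with all left translations, which means that $A$ is normal. ∎

### 4.3. The main theorem

The next statement needs no hypothesis on the Picard number.

**4.3.1. Proposition.** — *Suppose that $A$ is not normal in $Q$. Then, for some $s$ with $1\le s\le\operatorname{rank}P$, there is an invertible subsheaf $\mathcal N\subset\Omega^s_{\bar X}$ of which a positive power is the class of a non-zero effective divisor.*

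*Proof.* By Proposition 4.2.1, some $\omega_{\chi_1}\ne0$ vanishes along a divisor of $Z$. Complete it to a basis $\omega_{\chi_1},\dots,\omega_{\chi_s}$ of the $\widetilde{L'}$-span of all the $\omega_\chi$. Since $\chi\mapsto\omega_\chi$ is additive, $s\le\operatorname{rank}P$.

By Proposition 3.3.2 and Galois descent, this span is defined over $k(\bar X)$. Its determinant defines a saturated subsheaf $\mathcal N\subset\Omega^s_{\bar X}$ of rank one. This sheaf is invertible, because $\bar X$ is smooth, and it is a subbundle outside a set of codimension at least two.

By Corollary 4.1.2 and the normality of $Z$, the form $\omega_{\chi_1}\wedge\dots\wedge\omega_{\chi_s}$ is a non-zero global section of $\psi^*\mathcal N$. It vanishes along a divisor. Its norm is a non-zero section of $\mathcal N^{\otimes[D:P]}$ with non-empty zero locus. ∎

**4.3.2. Theorem.** — *Let $p$ be odd, and let $\mathfrak X$ be smooth and projective over $W$, with geometrically connected fibres of dimension $n$. Suppose that $\bar X$ has Picard number one. Let $Y\to X$ be a connected étale Galois cover with group $Q$, whose inertia group $P$ is abelian of rank less than $\min(n,p)$.*

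*Then $P$ is normal in $Q$, and $Y/P\to X$ has good reduction.*

*Proof.* We argue by induction on $|P|$. The case $P=1$ is Proposition 1.2.2.

Let $P\neq1$, and suppose that $A$ is not normal. The sheaf $\mathcal N$ of Proposition 4.3.1 is then ample, because the Picard number is one. Its inclusion in $\Omega^s_{\bar X}$ gives $H^0(\bar X,\Omega^s_{\bar X}\otimes\mathcal N^{-1})\ne0$ with $s<\min(n,p)$. This contradicts Theorem 1.3.1.

So $A$ is normal. The cover $Y/A\to X$ has group $Q/A$ and inertia group $P/A$, and the induction hypothesis applies to it. ∎

## 5. Covers of the Harris–Taylor varieties

### 5.1. Good reduction

**5.1.1. Corollary.** — *Let $\mathfrak X$ be as in Theorem 4.3.2, for instance a Harris–Taylor variety with $d\ge5$. Let $Q$ be a finite group with no non-trivial normal $p$-subgroup, whose Sylow $p$-subgroups are abelian of rank less than $\min(n,p)$. Then every connected étale $Q$-cover of $X$ has good reduction.*

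*Proof.* The inertia group lies in a Sylow $p$-subgroup. It is normal by Theorem 4.3.2, hence trivial. ∎

*Examples:* for $n\ge2$, the corollary applies to

- $PSL_2(q)$ with $q\ge4$, when $p\nmid q$, or when $q=p^f$ with $f<\min(n,p)$;
- the alternating and symmetric groups on $N\ge5$ letters, when $N<p\cdot\min(n,p)$. Grothendieck's theorem requires $N<p$.

*Remark:* such a cover descends to $W$. For curves, small ramification of the field of definition is a hypothesis of the good reduction theorems. Here the absence of ramification is part of the conclusion.

### 5.2. Optimality

Let $\mathfrak X$ be a Harris–Taylor variety with $d\ge2$ and $F_v=\mathbb Q_p$. Let $Y$ be a connected component of $\mathfrak X(v)_C$. By strong approximation, its group $Q$ contains $SL_d(\mathbb F_p)$. It therefore has no non-trivial normal $p$-subgroup.

Over the ordinary locus, $\mathcal G[p]$ is an extension of an étale group of order $p^n$ by a multiplicative group of order $p$. Both become constant over an unramified extension of $L$. Hence $P\subset\operatorname{Hom}(\mathbb F_p^{\,n},\mathbb F_p)$.

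On an ordinary residue polydisc, the cover extracts the $p$-th roots of the Serre–Tate coordinates (compare [FKW]). It does not split there, so it has bad reduction and $P\ne1$.

Thus $P$ is abelian, of rank at most $n$, and not normal. For $d\ge5$ and $p\ge n$, Theorem 4.3.2 shows that its rank is exactly $n$. **The Drinfeld level structure therefore has the smallest rank that a non-normal abelian inertia group can have on $X$.**

*Remark:* for $d=2$ this gives a curve with non-normal inertia of order $p$. Its product with a projective space shows that the theorem fails for Picard number two.

### 5.3. Absence of torsion

Let $l\ne p$, and let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_l$, with residue field $\Lambda$. An $\mathcal O[GL_d(\kappa)]$-module $\sigma$ defines a local system $\mathcal L_\sigma$ on $X$. For $Y=X$, the next statement is the familiar fact that cuspidal coefficients see only the supersingular points.

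**5.3.1. Corollary.** — *Let $\mathfrak X$ be a Harris–Taylor variety with $d\ge5$. Let $Y\to X$ be a connected étale Galois cover whose group is as in Corollary 5.1.1. Let $\sigma$ be a stable $\mathcal O$-lattice in a cuspidal representation of $GL_d(\kappa)$.*

*Then $H^i(Y,\mathcal L_\sigma)=0$ for $i\ne d-1$, and $H^{d-1}(Y,\mathcal L_\sigma)$ is torsion free.*

*Proof.* Put $\bar\sigma=\sigma\otimes\Lambda$. Let $x\in\bar X$ be a closed point which is not supersingular, and let $z$ be a point of $\mathfrak X(v)$ above it. Then
$$(R\Psi\mathcal L_{\bar\sigma})_x=R\Gamma\bigl(\operatorname{Stab}(z),(R\Psi\Lambda)_z\otimes\bar\sigma\bigr).$$
Since $U_z$ is a $p$-group and $\sigma$ is cuspidal, $\bar\sigma^{U_z}=0$. The stalk therefore vanishes, by Proposition 2.2.1.

The complex $R\Psi\mathcal L_{\bar\sigma}[n]$ is perverse [Il, §4] and has finite support. So $R\Psi\mathcal L_{\bar\sigma}$ is a punctual sheaf placed in degree $n$.

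By Corollary 5.1.1, $Y$ extends to a finite étale cover of $\mathfrak X$. Nearby cycles commute with étale pullback, so proper base change gives $H^i(Y,\mathcal L_{\bar\sigma})=0$ for $i\ne n$. Both assertions follow from the universal coefficient sequence. ∎

### 5.4. A question on non-abelian inertia

Proposition 3.3.2 rests on the symmetry of the scalar series $\beta$, and so on the commutativity of $P$. For non-abelian $P$, the forms attached to the deepest ramification may be inseparable over $k(\bar X)$. They then define a subsheaf of a Frobenius pullback of $\Omega^s_{\bar X}$, to which Theorem 1.3.1 does not apply. We do not know the answer to the following question.

**5.4.1. Question.** — Does Theorem 4.3.2 hold for every inertia group all of whose abelian subgroups have rank less than $\min(n,p)$?

## References

[Ar] D. Arapura, *Higgs bundles, integrability, and holomorphic forms*, in Motives, polylogarithms and Hodge theory, Part II, International Press, 2002.

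[AS] A. Abbes, T. Saito, *Ramification of local fields with imperfect residue fields II*, Doc. Math., extra volume (2003).

[Be] V. Berkovich, *Vanishing cycles for formal schemes II*, Invent. Math. 125 (1996).

[Bo] P. Boyer, *Congruences automorphes et torsion dans la cohomologie d'un système local d'Harris-Taylor*, arXiv:1404.0479.

[Bos] S. Bosch, *Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider Räume*, Math. Ann. 229 (1977).

[CHR] S. Chase, D. Harrison, A. Rosenberg, *Galois theory and Galois cohomology of commutative rings*, Mem. Amer. Math. Soc. 52 (1965).

[Cl] L. Clozel, *On the cohomology of Kottwitz's arithmetic varieties*, Duke Math. J. 72 (1993).

[DI] P. Deligne, L. Illusie, *Relèvements modulo $p^2$ et décomposition du complexe de de Rham*, Invent. Math. 89 (1987).

[DR] B. Dwork, P. Robba, *On ordinary linear $p$-adic differential equations*, Trans. Amer. Math. Soc. 231 (1977).

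[FKW] B. Farb, M. Kisin, J. Wolfson, *The essential dimension of congruence covers*, Compositio Math. 157 (2021).

[HT] M. Harris, R. Taylor, *The geometry and cohomology of some simple Shimura varieties*, Ann. of Math. Studies 151, 2001.

[Il] L. Illusie, *Autour du théorème de monodromie locale*, Astérisque 223 (1994).

[Ka] K. Kato, *Swan conductors with differential values*, Adv. Stud. Pure Math. 12 (1987).

[Kl] B. Klingler, *Symmetric differentials, Kähler groups and ball quotients*, Invent. Math. 192 (2013).

[KX] K. Kedlaya, L. Xiao, *Differential modules on $p$-adic polyannuli*, J. Inst. Math. Jussieu 9 (2010).

[Ob] A. Obus, *Good reduction of three-point Galois covers*, arXiv:1208.3909.

[Ph] J. Phillips, *One-point covers of elliptic curves and good reduction*, arXiv:1707.08996.

[Ra] M. Raynaud, *Spécialisation des revêtements en caractéristique $p>0$*, Ann. Sci. École Norm. Sup. 32 (1999).

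[Sa] T. Saito, *Wild ramification and the cotangent bundle*, J. Algebraic Geom. 26 (2017).

[SGA1] A. Grothendieck, *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, 1971.
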